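# A short proof of rapid phase ordering for Ising and Potts dynamics on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheissari, Sly and Sohn proved that low-temperature Potts Glauber dynamics on a random $d$-regular graph, $d\ge7$, equilibrates within a phase in time $O(\log n)$ from every sufficiently biased start. We give a short proof of the full theorem, which also covers $d=5$ and $d=6$. Its core is one union bound followed by a deterministic count. The count shows that a long-lived space-time cluster of minority spins must grow exponentially backwards in time, so it cannot be older than $O(\log n)$.

## 1. Introduction

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices. The $q$-state Potts measure on $\{1,\dots,q\}^V$ is
$$\pi(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\mathbf 1\{\sigma_u=\sigma_v\}\Big).$$
In the Glauber dynamics $(X_t)$, each vertex has a rate-one Poisson clock. When the clock of $v$ rings, $v$ takes colour $i$ with probability $p_v(i)\propto e^{\beta d_i(v)}$, where $d_i(v)$ is the current number of neighbours of $v$ with colour $i$. We write $P_t$ for the transition kernel.

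Let $N_i(\sigma)$ be the number of vertices of colour $i$, and put
$$m(\sigma)=\frac1n\Big(N_1(\sigma)-\max_{i\ge2}N_i(\sigma)\Big),\qquad \Omega^1=\{m\ge0\},\qquad \pi^1=\pi(\,\cdot\mid\Omega^1).$$
Let $\mathcal G_d(n)$ be the uniform law on simple $d$-regular graphs with $n$ vertices.

**Theorem 1.** *There are absolute constants $\gamma\in(0,1)$ and $K<\infty$ with the following property. Fix $d\ge5$ and $q\ge2$. With probability $1-o(1)$ over $G\sim\mathcal G_d(n)$, for every $\beta\ge K\log(qd)/d$ and every configuration $x$ with*
$$m(x)\ \ge\ \varepsilon_0:=\min\Big\{1-\gamma,\ K\max\Big(\frac1{\sqrt d},\frac{\log q}{\beta d}\Big)\Big\},$$
*we have*
$$\|P_t(x,\cdot)-\pi^1\|_{\rm TV}\le n^{-10}\qquad\text{for all}\qquad K\log d\,\log n\le t\le e^{n/2}.$$

For $d\ge7$ this gives the main theorem of Gheissari, Sly and Sohn [GSS, Theorem 2], with the same orders for the temperature and bias thresholds. (There $q$ is fixed, and the factor $\log q$ in the bias is absorbed in the implied constant.) The Ising model is the case $q=2$, with Ising inverse temperature $\beta/2$. In that case $\varepsilon_0\le\min\{1-\gamma,K/\log d\}$, which gives [GSS, Theorem 1].

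### Previous results

Gheissari and Sinclair [GS] proved fast equilibration within a phase for the Ising model at sufficiently low temperature, from the all-plus start. Arbitrary biased starts and the Potts model were treated in [GSS]. That proof builds a dominating two-spin chain and a non-Markovian "rigid dynamics". It bounds space-time cluster sizes by a system of differential inequalities that hold conditionally on other clusters, and then runs a drift analysis for the cluster of the initial minority sites.

Three later papers reach higher temperatures for the Ising model.

- Li and Sly [LS] treat $d\ge7$ and $\beta\ge C/d$ by a bootstrap analysis of disagreement clusters. They rely on [GSS] for $\beta\gtrsim(\log d)/d$.
- Paliy and Sohn [PS] treat large $d$ and $1/d\lesssim\beta\lesssim1/\sqrt d$, with bias of order $\beta$, by stochastic localization.
- Galanis and Štefankovič [GŠ] treat all $d\ge3$ and the whole low-temperature regime, from the all-plus start, in $n^{3/2+o(1)}$ single-site updates.

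None of these reproves the theorem of [GSS], and to my knowledge the original proof is the only previous one. Conversely, Theorem 1 does not cover their higher temperatures.

### What is new

The main contribution is the proof of Proposition 3 below, which replaces the cluster analysis in Sections 2–4 of [GSS]. It uses no auxiliary dynamics, monotonicity, conditioning on clusters or local tree structure. Its only random input is a family of independent "faults", and its only geometric input is expansion of small sets. It also covers $d=5,6$, whereas [GSS] describe $d\ge7$ as a barrier for their method.

Several ideas are borrowed. From [GSS] I keep the initial magnetization drift, and the observation that disagreements travel inside space-time clusters of minority sites. Playing expansion against the scarcity of faults in connected sets is a technique from coding theory; see [SS, KP, Go] and the "$\alpha$-percolation" of [FGL]. Space-time Peierls arguments for noisy local rules go back to Toom [T]. For recent uses on lattices and on infinite nonamenable graphs, see [HT, DG].

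### Tools and conventions

We use three standard results.

1. **Configuration model** [B]. Match $dn$ half-edges, $d$ at each vertex, uniformly at random. For fixed $d$, the result is simple with probability bounded away from zero. Conditioned on being simple, it has law $\mathcal G_d(n)$.
2. **Friedman's theorem** [F]. Fix $d\ge3$ and $\eta>0$. With probability $1-o(1)$, all adjacency eigenvalues of $G\sim\mathcal G_d(n)$ except the largest have absolute value at most $2\sqrt{d-1}+\eta$.
3. **Bernstein's inequality for martingales** [vdG]. If a martingale $H$ has $H_0=0$, jumps bounded by $b$, and predictable variation $\langle H\rangle_t\le w$, then $\mathbb P(\sup_{s\le t}|H_s|\ge y)\le2\exp(-y^2/(2w+2by))$.

The absolute constants $\delta$, $a$, $K$ are chosen in this order, with $K$ sufficiently large, and $\gamma=\delta/6$. Throughout, $\beta\ge K\log(qd)/d$, and $n$ is large in terms of $d$ and $q$. The set of *ordered* configurations is
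$$\Omega^*=\{\sigma:N_1(\sigma)\ge(1-\gamma)n\}.$$
The update rule gives
$$d_1(v)\ge\max_{i\ge2}d_i(v)+h\quad\Longrightarrow\quad 1-p_v(1)\le qe^{-\beta h}.\tag{1}$$

## 2. Two properties of the graph

For $A\subseteq V$, let
$$T(A)=\{v\in V: v\text{ has more than }2d/5\text{ neighbours in }A\}.$$
Let $\mathsf A$ be the adjacency matrix of $G$.

**Lemma 2.** *There is an absolute $\delta\in(0,1)$ such that for each $d\ge5$, with probability $1-o(1)$, the graph $G\sim\mathcal G_d(n)$ satisfies:*

- **(G1)** $|T(A)|\le\frac35|A|$ *whenever* $|A|\le\delta n$;
- **(G2)** $\|\mathsf Au\|_2\le2\sqrt d\,\|u\|_2$ *whenever* $\sum_vu(v)=0$.

*Proof.* (G2) follows from Friedman's theorem. For (G1), put $r=\lfloor2d/5\rfloor+1\ge3$ and $\rho=3r/8$, so that $\rho\ge\max(9/8,\,3d/20)$. Let $E(W)$ be the set of edges inside $W$. We first show that, with probability $1-o(1)$,
$$|E(W)|\le\rho|W|\qquad\text{whenever }|W|\le2\delta n.\tag{2}$$

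It suffices to work in the configuration model. Choose $\delta$ with $80(2\delta)^{1/8}=1/2$. Let $|W|=w\le2\delta n$ and $j=\lceil\rho w\rceil$. If $|E(W)|\ge j$, then some $j$ half-edges of $W$ are matched to $j$ other half-edges of $W$. Exposing partners one at a time bounds the probability of this by
$$\binom{dw}{j}\Big(\frac wn\Big)^j\le\Big(\frac{ed}{\rho}\cdot\frac wn\Big)^j\le\Big(\frac{20w}n\Big)^{9w/8}.$$
There are at most $(en/w)^w$ choices of $W$, so (2) fails with probability at most
$$\sum_{1\le w\le2\delta n}\big(80(w/n)^{1/8}\big)^w.$$
The $w$-th term is at most $2^{-w}$ and tends to zero for fixed $w$. Hence the sum is $o(1)$.

Now assume (2), and let $0<|A|\le\delta n$. Take $B\subseteq T(A)$ of size $\min(|A|,|T(A)|)$. Count the adjacent ordered pairs in $B\times A$. An edge is counted twice only if it lies inside $A\cap B$, so
$$r|B|\le|E(A\cup B)|+|E(A\cap B)|\le\tfrac{3r}8(|A|+|B|).$$
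Thus $|B|\le\frac35|A|$. In particular $B=T(A)$, and (G1) follows. ∎

From now on, $G$ is any fixed $d$-regular graph satisfying (G1) and (G2), with $d\ge5$.

## 3. Ordered configurations coalesce

Let $a\ge2$ be an absolute constant, fixed in Section 3.1. Assume $K\ge1000a$, and set
$$L=4a\log d,\qquad M=\lceil200\log n\rceil.$$

**Proposition 3.** *Uniformly over $x,y\in\Omega^*$ and $t\ge ML$,*
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV}=O(n^{-11}).$$

Run chains $X$ and $Y$ from $x$ and $y$ with the same clocks. Give each ring an independent uniform mark $\xi\in[0,1]$. At a ring of $v$, each chain assigns to $v$ the least colour $i$ with $\xi\le p_v(1)+\dots+p_v(i)$. Once the chains are equal they stay equal, so it suffices to bound $\mathbb P(X_{ML}\ne Y_{ML})$. Almost surely the ring times are locally finite, distinct, and not multiples of $L/2$.

Let
$$Z_t=\{v:X_t(v)\ne1\text{ or }Y_t(v)\ne1\}.$$
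Call a ring *noisy* if $\xi>1-d^{-2a}$. Then
$$\text{if $v$ has a non-noisy ring at time $t$ and $v\in Z_t$, then $v\in T(Z_{t-})$.}\tag{3}$$
Indeed, if $v\notin T(Z_{t-})$, then (1) applies in both chains with $h=d/5$. Since $qe^{-\beta d/5}\le d^{-2a}$, both chains give $v$ colour 1.

### 3.1 Faults are sparse

For $0\le k<M$, let $I_k=[kL,(k+1)L]$. A *cell* is a pair $(v,k)$, and $k$ is its *layer*. Join $(v,k)$ to $(v,k\pm1)$, and to $(w,k)$ for each neighbour $w$ of $v$. This gives a graph on $nM$ cells with maximum degree at most $d+2$.

Call $(v,k)$ *faulty* if $v$ has a noisy ring in $I_k$, or has no ring in one of the two halves of $I_k$. Cells are faulty independently, each with probability at most
$$Ld^{-2a}+2e^{-L/2}=(L+2)d^{-2a}\le d^{-a}.$$
Consider two events.

- **(P1)** Each layer contains at most $\delta n/100$ faulty cells.
- **(P2)** Each connected set $\Gamma$ of at least $\log n$ cells contains at most $|\Gamma|/100$ faulty cells.

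A given set of $s$ cells contains more than $h$ faulty cells with probability at most $2^sd^{-ah}$. There are at most $nM(d+2)^{2s}$ connected sets of $s$ cells, because each is traced by a walk around a spanning tree. So the probability that (P1) or (P2) fails is at most
$$M\big(2d^{-a\delta/100}\big)^n+nM\sum_{s\ge\log n}\big(2(d+2)^2d^{-a/100}\big)^s.$$
Fix $a$ so large that both bases are at most $e^{-13}$ for every $d\ge5$. The bound is then $O(n^{-11})$.

### 3.2 Sparse faults force coalescence

Assume (P1) and (P2). We show deterministically that $X_{ML}=Y_{ML}$. Write
$$S_k=Z_{kL},\qquad U_k=\bigcup_{t\in I_k}Z_t,\qquad F_k=\{v:(v,k)\text{ is faulty}\}.$$

**Step 1: one layer.** Let $W$ be a union of connected components of the induced graph $G[U_k]$, with $|W|\le\delta n$. We claim that
$$|W|\le|W\cap S_k|+|W\cap F_k|+\tfrac35|W|,\tag{4}$$
$$|W\cap S_{k+1}|\le2|W\cap F_k|+\tfrac9{25}|W|.\tag{5}$$

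Let $U_k'$ be the union of the sets $Z_t$ over the second half of $I_k$. Then
$$U_k\subseteq S_k\cup F_k\cup T(U_k),\qquad U_k'\subseteq F_k\cup T(U_k),\qquad S_{k+1}\subseteq F_k\cup T(U_k').$$
To see this, take $t\in I_k$ and $v\in Z_t\setminus F_k$, and apply (3) to the last ring of $v$ up to time $t$. That ring exists and lies in $I_k$ if $v\notin S_k$, and also if $t$ is in the second half of $I_k$. It lies in the second half if $t=(k+1)L$. These three cases give the three inclusions.

No edge joins $W$ to $U_k\setminus W$, so $W\cap T(A)\subseteq T(W\cap A)$ for every $A\subseteq U_k$. By (G1), $|W\cap T(A)|\le\frac35|W\cap A|$. Now intersect the three inclusions with $W$. The first gives (4), and the other two together give (5).

**Step 2: $|U_k|\le\delta n$ for every $k<M$.** We prove this by induction, along with $|S_k|\le\delta n/3$. At the start, $|S_0|\le2\gamma n=\delta n/3$.

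Suppose $|S_k|\le\delta n/3$. As $t$ runs through $I_k$, the set $A_t=\bigcup_{kL\le s\le t}Z_s$ grows from $S_k$ to $U_k$ one vertex at a time. By (3), $A_t\subseteq S_k\cup F_k\cup T(A_t)$. So whenever $|A_t|\le\delta n$, (G1) and (P1) give
$$|A_t|\le\tfrac52\big(|S_k|+|F_k|\big)\le0.86\,\delta n.$$
The size of $A_t$ cannot jump from at most $0.86\,\delta n$ to more than $\delta n$. Hence $|U_k|\le0.86\,\delta n$. Then (5) with $W=U_k$ gives
$$|S_{k+1}|\le(0.02+0.36\cdot0.86)\,\delta n\le\delta n/3.$$

**Step 3: a disagreement leads back to time zero.** Call the cell $(w,k)$ *occupied* if $w\in U_k$. Suppose, for a contradiction, that $X_{ML}(v)\ne Y_{ML}(v)$ for some $v$.

Follow $v$ backwards in time to its last ring, or to time zero if there is none. At that ring the chains must disagree at a neighbour of $v$, since otherwise they would give $v$ the same colour. Move to that neighbour and repeat, until time zero is reached.

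A vertex where the chains disagree at time $t$ lies in $Z_t$. We therefore obtain a path of occupied cells from $(v,M-1)$ to layer $0$, along which the layer never increases.

For $0\le j<M$, let $\Gamma_j$ be the connected component of $(v,M-1)$ in the set of occupied cells with layer at least $j$. The path shows that $|\Gamma_j|\ge M-j$.

**Step 4: the clusters grow exponentially backwards.** Fix $0\le j\le M-\log n$, so that (P2) applies to $\Gamma_j$. For $j\le k<M$, let
$$W_k=\{w:(w,k)\in\Gamma_j\}.$$
Each $W_k$ is a union of components of $G[U_k]$, and $|W_k|\le\delta n$ by Step 2.

Let $k>j$. If $w\in W_k\cap S_k$, then $(w,k-1)$ is occupied and adjacent to $(w,k)$. Hence $W_k\cap S_k\subseteq W_{k-1}\cap S_k$. Combining (4) in layer $k$ with (5) in layer $k-1$ gives
$$|W_k|\le\tfrac35|W_k|+\tfrac9{25}|W_{k-1}|+|W_k\cap F_k|+2|W_{k-1}\cap F_{k-1}|.$$
Sum over $j<k<M$ and use (P2). Since $\Gamma_{j+1}$ is contained in the part of $\Gamma_j$ above layer $j$,
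$$|\Gamma_{j+1}|\le\sum_{j<k<M}|W_k|\le\Big(\frac35+\frac9{25}+\frac3{100}\Big)|\Gamma_j|=0.99\,|\Gamma_j|.$$
With $J=\lfloor M-\log n\rfloor\ge198\log n$, this gives
$$1\le|\Gamma_J|\le0.99^J|\Gamma_0|\le n^{-1.98}\cdot nM<1.$$
This contradiction proves Proposition 3. ∎

## 4. Reaching the ordered set

It remains to show that a biased start quickly becomes ordered, and that $\pi^1$ is concentrated on ordered configurations. Both facts follow from (G2).

For a configuration $\sigma$, let $u_i(v)=\mathbf 1\{\sigma_v=i\}-N_i/n$. Each $u_i$ sums to zero, and
$$(\mathsf Au_i)(v)=d_i(v)-\frac{dN_i}n,\qquad\sum_i\|u_i\|_2^2=n-\frac1n\sum_iN_i^2.\tag{6}$$

**Lemma 4.** *Suppose $\varepsilon_0<1-\gamma$, and let $t_0=\log(4/\gamma)$. Uniformly over $x$ with $m(x)\ge\varepsilon_0$,*
$$\mathbb P_x(X_{t_0}\notin\Omega^*)=O(n^{-11}).$$

*Proof.* Write $\varepsilon=\varepsilon_0$. By assumption, $\varepsilon^2d\ge K^2$ and $\beta\varepsilon d\ge K\log q$.

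Consider any $\sigma$ with $m(\sigma)\ge\varepsilon/2$. Call $v$ *exceptional* if $d_1(v)-d_i(v)<\varepsilon d/4$ for some $i\ge2$. In that case $(\mathsf Au_i)(v)-(\mathsf Au_1)(v)>\varepsilon d/4$, so $\sum_j(\mathsf Au_j)(v)^2\ge\varepsilon^2d^2/32$. By (G2) and (6), $\sum_j\|\mathsf Au_j\|_2^2\le4dn$. Hence at most $128n/K^2$ vertices are exceptional. Applying (1) to the other vertices gives, for $K$ large,
$$\frac1n\sum_v\big(1-p_v(1)\big)\le\frac{128}{K^2}+q^{1-K/4}\le\frac\gamma8.$$
So for every $i\ge2$,
$$b_i(\sigma):=\frac1n\sum_v\big(p_v(1)-p_v(i)\big)\ge1-\frac\gamma4\qquad\text{whenever }m(\sigma)\ge\frac\varepsilon2.\tag{7}$$

Let $\Delta_i=(N_1-N_i)/n$, so that $m=\min_{i\ge2}\Delta_i$. The generator of the dynamics maps $\Delta_i$ to $b_i-\Delta_i$. Therefore
$$H^i_t=e^t\Delta_i(X_t)-\Delta_i(x)-\int_0^te^sb_i(X_s)\,ds$$
is a martingale. On $[0,t_0]$ its jumps have size $O(1/n)$ and occur at rate at most $n$, so $\langle H^i\rangle_{t_0}=O(1/n)$. By Bernstein's inequality, $|H_t^i|\le n^{-1/3}$ for all $i\ge2$ and $t\le t_0$, except with probability $2q\exp(-\Omega(n^{1/3}))$.

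On this event, let $\tau=\inf\{t:m(X_t)<\varepsilon/2\}$. For $t\le\min(\tau,t_0)$, (7) gives
$$m(X_t)\ge e^{-t}\varepsilon+(1-e^{-t})(1-\gamma/4)-n^{-1/3}.$$
The right side is at least $\varepsilon-n^{-1/3}>\varepsilon/2$, so $\tau>t_0$. Taking $t=t_0$ gives
$$N_1(X_{t_0})/n\ge m(X_{t_0})\ge(1-\gamma/4)^2-n^{-1/3}\ge1-\gamma.\qquad∎$$

**Lemma 5.** *We have $\pi^1(\Omega^1\setminus\Omega^*)\le e^{-n}$, and $\|\pi^1P_t-\pi^1\|_{\rm TV}\le nte^{-n}$ for all $t\ge0$.*

*Proof.* Let $\sigma\in\Omega^1\setminus\Omega^*$. Since $N_1$ is the largest colour count, (6) gives $\sum_i\|u_i\|_2^2\ge n-N_1>\gamma n$. By (G2) and $d\ge5$, the number of edges whose endpoints have different colours is
$$\frac12\sum_i\langle u_i,(dI-\mathsf A)u_i\rangle\ge\frac{d-2\sqrt d}2\,\gamma n\ge\frac{\gamma dn}{20}.$$
Comparing $\sigma$ with the all-1 configuration gives $\pi^1(\sigma)\le e^{-\beta\gamma dn/20}$. There are at most $q^n$ configurations, so the first claim holds for $K$ large.

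Since $\pi$ is stationary and $\pi^1\le\pi/\pi(\Omega^1)$ pointwise, we also have $\pi^1P_s\le\pi/\pi(\Omega^1)$ for all $s$. Thus $\pi^1P_s\le\pi^1$ on $\Omega^1$, and so
$$\|\pi^1P_t-\pi^1\|_{\rm TV}=\mathbb P_{\pi^1}(X_t\notin\Omega^1).$$
The chain jumps at rate at most $n$. As $\gamma<1/6$, it can leave $\Omega^1$ only from $\Omega^1\setminus\Omega^*$. The last probability is at most the expected number of exits from $\Omega^1$ by time $t$, which is at most
$$n\int_0^t(\pi^1P_s)(\Omega^1\setminus\Omega^*)\,ds\le nte^{-n}.\qquad∎$$

## 5. Proof of Theorem 1

By Lemma 2, we may assume (G1) and (G2). First let $x\in\Omega^*$ and $ML\le t\le e^{n/2}$. Average Proposition 3 over $y\sim\pi^1$ and apply Lemma 5:
$$\|P_t(x,\cdot)-\pi^1\|_{\rm TV}\le O(n^{-11})+\pi^1(\Omega^1\setminus\Omega^*)+\|\pi^1P_t-\pi^1\|_{\rm TV}=O(n^{-11}).\tag{8}$$

Now let $m(x)\ge\varepsilon_0$. If $\varepsilon_0=1-\gamma$, then $x\in\Omega^*$ and (8) applies. Otherwise Lemma 4, the Markov property at time $t_0$, and (8) give the bound $O(n^{-11})$ for $t_0+ML\le t\le e^{n/2}$.

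For large $n$ this bound is at most $n^{-10}$, and
$$t_0+ML\le1000a\log d\,\log n\le K\log d\,\log n.\qquad∎$$

**Remark.** The argument does not reach $d=3,4$. For these degrees, two neighbours of another colour already destroy the strict local majority of colour 1. Every cycle $A$ then has $T(A)\supseteq A$, so (G1) fails.

## References

[B] B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980), 311–316.

[DG] D. De Gaspari, *Fredrickson–Andersen model and noisy majority vote process on nonamenable graphs*, arXiv:2508.06935.

[F] J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. 195 (2008), no. 910.

[FGL] O. Fawzi, A. Grospellier and A. Leverrier, *Efficient decoding of random errors for quantum expander codes*, arXiv:1711.08351.

[Go] D. Gottesman, *Fault-tolerant quantum computation with constant overhead*, Quantum Inf. Comput. 14 (2014).

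[GS] R. Gheissari and A. Sinclair, *Low-temperature Ising dynamics with random initializations*, arXiv:2106.11296.

[GSS] R. Gheissari, A. Sly and Y. Sohn, *Rapid phase ordering for Ising and Potts dynamics on random regular graphs*, arXiv:2505.15783.

[GŠ] A. Galanis and D. Štefankovič, *Low-temperature sampling via equilibrium disagreements*, arXiv:2611.08416.

[HT] I. Hartarsky and F. Toninelli, *Kinetically constrained models out of equilibrium*, arXiv:2212.08437.

[KP] A. Kovalev and L. Pryadko, *Fault tolerance of quantum low-density parity check codes with sublinear distance scaling*, Phys. Rev. A 87 (2013), 020304.

[LS] Z. Li and A. Sly, *Improved rapid phase ordering for Ising dynamics on random regular graphs*, arXiv:2610.27673.

[PS] V. Paliy and Y. Sohn, *Rapid mixing within a phase for Ising models*, arXiv:2610.23777.

[SS] M. Sipser and D. Spielman, *Expander codes*, IEEE Trans. Inform. Theory 42 (1996), 1710–1722.

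[T] A. Toom, *Stable and attractive trajectories in multicomponent systems*, in Multicomponent Random Systems, Dekker, 1980, 549–575.

[vdG] S. van de Geer, *Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes*, Ann. Statist. 23 (1995), 1779–1801.
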